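\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,hyperref}

\title[Steinhaus' theorem without measurability]{Steinhaus' theorem without measurability: ordinary and measurable colorings of spheres and projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\defi}[1]{\textit{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\KQ}{\K_{\Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\RP}{\R\mathrm{P}}
\newcommand{\KP}{\K\mathrm{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\chim}{\chi^{\mathrm{m}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}
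\renewcommand{\theclaim}{\Alph{claim}}

\begin{document}

\begin{abstract}
Join two points of the sphere $S^{n-1}$ when they are at a given distance $d\in(0,\pi)$. We prove that, for $n\geq15$ and every $d$, the chromatic number of this graph equals its measurable chromatic number, and that the largest measure of an independent set equals the infimum of the weighted independence ratios of its finite subgraphs. The same holds for any $k$ distances if $n\geq 9+6k$, and for any set of distances with rational cosines if $n\geq9$. For arbitrary sets of distances it holds up to a bounded shift of the dimension. We prove corresponding results for real, complex, and quaternionic projective spaces. It follows that, in all these spaces of large enough dimension, Steinhaus' theorem holds for arbitrary finite partitions, and the exponential density decay found by Oliveira and Vallentin already occurs in finite sets.
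\end{abstract}

\maketitle

\section{Introduction}

\subsection{Distance-avoiding sets and colorings}

Let $M$ be a compact, connected, rank-one symmetric space and let $\mu$ be its invariant probability measure, which we take to be complete. A subset of $M$ \defi{avoids} a set $H$ of positive numbers if no two of its points are at a distance in $H$. We write $m_H(M)$ for the supremum of the measures of the measurable sets that avoid $H$.

By Steinhaus' theorem, in the form given to it by Weil~\cite{Weil}, a set of positive measure realizes all sufficiently small distances. Oliveira and Vallentin~\cite[Theorem~4.1]{OV} made this quantitative. If $M$ has real dimension at least $2$, then for every $N$ there are $d_0>0$ and a function $r\colon(0,d_0)\to(0,d_0)$ such that
\begin{equation}\label{eq:OV}
m_{\{d_1,\dots,d_N\}}(M)\leq2^{-N}\quad\text{if $d_0>d_1>\dots>d_N>0$ and $d_{i+1}\leq r(d_i)$}
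\end{equation}
for $i=1,\dots,N-1$. For Euclidean space, exponential decay is due to Bukh~\cite{Bukh}.

A main reason for wanting such bounds is a problem in which no measure appears. The \defi{chromatic number} $\chi_H(M)$ is the least number of sets avoiding $H$ into which $M$ can be partitioned. By a theorem of de Bruijn and Erd\H{o}s~\cite{BE} it is determined by the finite subsets of $M$. Requiring the parts to be measurable gives the \defi{measurable chromatic number} $\chim_H(M)$. We set either number equal to $\infty$ if there is no finite partition of the required kind. The finite counterpart of $m_H(M)$ is
\[
\alpha_H(M)=\inf_{V,w}\ \max\{\,w(I):\text{$I\subseteq V$ avoids $H$}\,\},
\]
where $V$ runs over the finite subsets of $M$ and $w$ over the probability measures on~$V$. So $1/\alpha_H(M)$ is the supremum of the fractional chromatic numbers of the finite distance graphs in $M$. Moving $V$ by a random isometry, as Larman and Rogers~\cite{LR} did in Euclidean space, gives the first of the inequalities
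\begin{equation}\label{eq:trivial}
m_H(M)\leq\alpha_H(M),\qquad 1/\alpha_H(M)\leq\chi_H(M)\leq\chim_H(M).
\end{equation}

Upper bounds for $m_H(M)$, such as \eqref{eq:OV} or those obtained by convex optimization in~\cite{BNOV,DOV}, give lower bounds for $\chim_H(M)$. They give nothing for $\chi_H(M)$, since the inequalities in \eqref{eq:trivial} point the wrong way. This raises two questions.

\begin{question}\label{q:steinhaus}
If $M$ is partitioned into finitely many arbitrary sets, does one of them realize all sufficiently small distances? Does \eqref{eq:OV} hold with $\alpha$ in place of $m$?
\end{question}

\begin{question}\label{q:equal}
Is it true that $\alpha_H(M)=m_H(M)$ and $\chi_H(M)=\chim_H(M)$?
\end{question}

\subsection{Removing measurability}

For Euclidean space, Sz\'ekely~\cite{Szekely} expected the two chromatic numbers to differ, and the matter remained open until this year. A transfer from arbitrary to measurable colorings of the plane is the first step in the proof by OpenAI~\cite{OpenAI} that the plane is not five-colorable. Davies~\cite{Davies} proved the analogues of both equalities in Question~\ref{q:equal} for $\R^n$, when $n\geq4$ and $H$ is a finite set of distances with rational squares. For $\R^3$ see Koshelev, Kupavskii, and Voronov~\cite{KKV}.

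The Euclidean arguments average over a group of translations and apply Fourier analysis on that group. This is not available on a sphere. By Hausdorff's paradox, there is not even a rotation-invariant, finitely additive way to assign densities to arbitrary subsets of $S^2$. Lower bounds for the ordinary chromatic number of spheres have come instead from explicit graphs, from topology (Lov\'asz~\cite{Lovasz}, Cherkashin and Voronov~\cite{CV}), and from the linear algebra method (Raigorodskii~\cite{Raigorodskii}).

In this paper we answer both questions when the dimension is not too small. Let $\K$ be the real numbers, the complex numbers, or the quaternions, and let $\kappa\in\{1,2,4\}$ be its real dimension. We give $\K^n$ the inner product $\langle x,y\rangle=\sum_i\overline{x}_iy_i$. Throughout, $M_n$ denotes one of the following spaces:
\begin{itemize}
\item the sphere $S^{n-1}$, with $\K=\R$ and $\cos d(x,y)=\langle x,y\rangle$;
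\item the projective space $\KP^{n-1}$, with $\cos d(x,y)=|\langle x,y\rangle|$ for unit vectors $x$, $y$.
\end{itemize}
Apart from the octonionic plane, these are all the compact, connected, rank-one symmetric spaces. A \defi{set of distances} is a subset of $(0,\pi)$ in the first case and of $(0,\pi/2]$ in the second. (Projective distances in~\cite{OV} are twice ours, which does not affect \eqref{eq:OV}.) The \defi{rank} of $H$ is the dimension of the $\Q$-vector space spanned in $\R/\Q$ by the numbers $\cos d$ with $d\in H$. It is at most $|H|$, and it is zero if all these cosines are rational.
\medskip

\noindent
\textbf{Main result.}\enspace\emph{If $H$ has rank $k$ and $n>8\kappa+6k$, then
\[
\alpha_H(M_n)=m_H(M_n)\qquad\text{and}\qquad\chi_H(M_n)=\chim_H(M_n).
\]
If $H$ is arbitrary and $n>8\kappa+64$, then
\[
m_H(M_n)\leq\alpha_H(M_n)\leq m_H(M_{n-64}),\qquad
\chim_H(M_{n-64})\leq\chi_H(M_n)\leq\chim_H(M_n).
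\]}

So, for $n\geq15$, the unit-distance graph of a sphere in $\R^n$ of any radius greater than $1/2$ has an optimal coloring that is measurable, and every analytic upper bound for the measure of its independent sets bounds its ordinary chromatic number. Taking $H=\{\pi/2\}$ shows that, for $n\geq9$, the constant in Witsenhausen's problem~\cite{Witsenhausen} on sets without orthogonal pairs is determined by finite configurations. The second statement gives a positive answer to Question~\ref{q:steinhaus} for all $n\geq73$, with no arithmetic condition on the distances (Corollary~\ref{cor:steinhaus}). In particular, in a fixed dimension, $N$ well-spaced distances force $2^N$ colors. Our method does not reach the smallest dimensions, and the case of $S^2$ remains open.

\subsection{Outline of the paper}

Section~\ref{sec:one} shows that both questions have negative answers in dimension one. Section~\ref{sec:edge} reduces the construction of measurable colorings to conditions that are preserved under weak limits.

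Section~\ref{sec:main} contains the precise form of the main result (Theorem~\ref{thm:main}) and its proof. We slice the sphere into parallel subspheres and keep only the rational points of each slice. An arithmetic lemma turns colorings of these points into measurable colorings of the slices, and preserves the constraints between two slices whenever a certain inner product is rational. We then move the slices slightly so that enough of these inner products become rational. The perturbations are indexed by an abelian group, and it is over this group that we average.

The arithmetic lemma is proved in Section~\ref{sec:arith} by the circle method, and Section~\ref{sec:questions} lists some open problems.

\section{Counter-examples in dimension one}\label{sec:one}

Let $M$ be $S^1$ or $\RP^1$, that is, a circle of length $2\pi$ or $\pi$. As in the one-dimensional example of~\cite{OV} we use powers of three, and take $H=\{1,3^{-1},3^{-2},\dots\}$.

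A closed walk in the distance graph gives a signed sum of elements of $H$ that is a multiple of $\pi$. The sum is rational, so it is zero. After multiplication by a power of $3$ it becomes a vanishing sum of odd integers, so it has an even number of terms. Hence the graph is bipartite, and $\chi_H(M)=2$ and $\alpha_H(M)=1/2$. On the other hand, Steinhaus' theorem gives $m_H(M)=0$ and $\chim_H(M)=\infty$.

The chromatic numbers already differ for the single distance $1$ (cf.~Sz\'ekely~\cite{Szekely}). A class of a measurable $2$-coloring would have measure $1/2$ and be invariant under the shift by $2$, and this shift is ergodic.

\section{Edge densities}\label{sec:edge}

Let $\Sigma_n$ be the unit sphere of $\K^n$, let $\sigma$ be its uniform probability measure, and let $U_n$ be the group of matrices over $\K$ that preserve $\langle\cdot,\cdot\rangle$, with Haar probability measure $du$. Matrices act on the left and scalars on the right. We identify $\K$ with $\R^\kappa$, write $\KQ$ for $\Q^\kappa$, denote real inner products by a dot, and put $e(s)=\exp(2\pi is)$.

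Let $\cF_n$ be the set of measurable functions $\Sigma_n\to[0,1]$, modulo null sets. With the weak topology of $L^2(\sigma)$ it is compact and metrizable. Given a number $c$ of colors, the same is true of
\[
\cC_n=\{\,(f_1,\dots,f_c)\in\cF_n^c:f_1+\dots+f_c=1\,\}.
\]
The first lemma expresses the compactness of spherical averaging operators, which DeCorte and Pikhurko~\cite{DP} used to show that extremal distance-avoiding sets exist.

\begin{lemma}\label{lem:density}
Let $n\geq5$ and $f,g\in L^2(\sigma)$. The image of $f(x)g(y)\,d\sigma(x)d\sigma(y)$ under $(x,y)\mapsto\langle x,y\rangle$ has the continuous density
\begin{equation}\label{eq:Lambda}
\Lambda_t(f,g)=\int_{\R^\kappa}\Bigl(\iint f(x)g(y)e(\beta\cdot\langle x,y\rangle)\,d\sigma(x)d\sigma(y)\Bigr)e(-\beta\cdot t)\,d\beta,\qquad t\in\K.
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] $|\Lambda_t(f,g)|\leq C\|f\|_2\|g\|_2$, with $C$ independent of $t$;
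\item[(ii)] $\Lambda$ is nonnegative and jointly continuous on $\K\times\cF_n\times\cF_n$;
\item[(iii)] if $x,y\in\Sigma_n$ and $t=\langle x,y\rangle$ satisfies $|t|<1$, then $\Lambda_t(f,g)$ is a positive multiple of $\int_{U_n}f(ux)g(uy)\,du$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\beta\cdot\langle x,y\rangle=(x\beta)\cdot y$. So, after a rotation of $x$, the kernel in the inner integral is $e(|\beta|\,x\cdot y)$. By the Funk--Hecke formula, the absolute values of its eigenvalues are a fixed constant times $|\beta|^{1-\kappa n/2}|J_{j+\kappa n/2-1}(2\pi|\beta|)|$, for $j\geq0$. These Bessel functions are bounded by $1$, so the inner integral is
\[
O\bigl((1+|\beta|)^{1-\kappa n/2}\|f\|_2\|g\|_2\bigr).
\]
This is integrable over $\R^\kappa$, and Fourier inversion gives \eqref{eq:Lambda} and (i). For fixed $\beta$ the inner integral is continuous on $\cF_n\times\cF_n$, because its kernel is continuous. So (ii) follows by dominated convergence.

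The group $U_n$ is transitive on the pairs with a given inner product. Hence $\Lambda_t(f,g)=\Lambda_t(1,1)\int f(ux)g(uy)\,du$ for almost all $|t|<1$, and then for all $|t|<1$, since both sides are continuous in $t$. Finally, $\Lambda_t(1,1)$ is a positive constant times a power of $1-|t|^2$.
\end{proof}

For a set of distances $H$, let $T(H)$ be the set of inner products of unit vectors that represent points at a distance in $H$. Thus $T(H)=\cos H$ for the sphere and $T(H)=\{\,t\in\K:|t|\in\cos H\,\}$ for projective spaces.

\begin{lemma}\label{lem:lift}
Let $n\geq5$ and $f\in\cC_n$. Suppose that, for each $i$, we have $\Lambda_t(f_i,f_i)=0$ for all $t$ in a dense subset of $T(H_i)$. Then $M_n$ has a partition into measurable sets $A_1,\dots,A_c$ such that $A_i$ avoids $H_i$ and $\mu(A_1)\geq\int f_1\,d\sigma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:density}, $\int f_i(ux)f_i(uy)\,du=0$ whenever $x$ and $y$ represent points at a distance in $H_i$. In the projective case we average this over all representatives. So we may assume that the $f_i$ are Borel functions on $M_n$ that sum to $1$ everywhere. Let $\varphi_0(x)$ be the least $i$ with $f_i(x)>0$. Then $\mu(\varphi_0^{-1}(1))\geq\int f_1$, and
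\begin{equation}\label{eq:aeproper}
\text{if $d(x,y)\in H_i$, then $\{\,u:\varphi_0(ux)=\varphi_0(uy)=i\,\}$ is a null set.}
\end{equation}

We correct $\varphi_0$ on a null set with an ultrafilter, as in the construction of liftings~\cite{IT}. Since translation is continuous in $L^1$, there are open neighborhoods $W_j$ of the identity in $U_n$ such that $\varphi_0(ux)\neq\varphi_0(x)$ has probability at most $2^{-j}$ for a uniformly random $(u,x)\in W_j\times M_n$. The measurable subsets of $U_n$ whose relative measure in $W_j$ tends to $1$ generate a proper filter. This filter contains all sets of full measure. Since $\sum2^{-j}$ converges, it also contains $\{\,u:\varphi_0(ux)=\varphi_0(x)\,\}$ for almost every $x$.

Extend the filter to an ultrafilter, and let $\varphi(x)$ be the limit of $u\mapsto\varphi_0(ux)$ along it. Then $\varphi=\varphi_0$ almost everywhere, so $A_i=\varphi^{-1}(i)$ is measurable. By \eqref{eq:aeproper} it avoids $H_i$.
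\end{proof}

We also need the following form of Furstenberg's correspondence principle~\cite{Furstenberg}.

\begin{lemma}\label{lem:stationary}
Let $G$ be a countable abelian group, $\mathcal X$ a compact metrizable space, $\phi\colon\mathcal X\to\R$ a continuous function, and $R_P\subseteq\mathcal X^2$ a closed set for each $P\in G$. Suppose that for every finite nonempty $\Pi\subseteq G$ there is a family $(x_P)_{P\in\Pi}$ on which $\phi$ has average at least $\gamma$ and which satisfies $(x_P,x_{P'})\in R_{P'-P}$ for all $P,P'\in\Pi$. Then there is a stationary ergodic random family $(x_P)_{P\in G}$ that satisfies these relations for all $P,P'\in G$ and has $\E\,\phi(x_0)\geq\gamma$.
\end{lemma}

\begin{proof}
Extend each family arbitrarily to $G$ and shift it by a uniformly random element of $\Pi$. Let $\Pi$ run through a F\o lner sequence. A weak limit point of the resulting laws is shift-invariant, is carried by the closed set on which all relations hold, and has $\E\,\phi(x_0)\geq\gamma$. Among the invariant laws on this closed set, the maximum of $\E\,\phi(x_0)$ is attained at an extreme point, which is ergodic.
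\end{proof}

We use the mean ergodic theorem in the following form. Let an abelian group act unitarily on a Hilbert space, and let $\pi_K$ be the orthogonal projection onto the vectors fixed by a subgroup $K$. Then $\pi_Kv$ lies in the closed convex hull of the $K$-orbit of $v$, and $\pi_K\pi_{K'}=\pi_{K+K'}$.

\section{A proof of the main theorem}\label{sec:main}

We treat densities and colorings together. Let $H_1,\dots,H_c$ be sets of distances and let $0\leq\gamma\leq1$. We call $(H_1,\dots,H_c;\gamma)$ \defi{finitely feasible} on $M$ if, for every finite $V\subseteq M$ and every probability measure $w$ on $V$, there is a partition of $V$ into sets $I_1,\dots,I_c$ such that $I_i$ avoids $H_i$ and $w(I_1)\geq\gamma$. We call it \defi{measurably feasible} on $M$ if there is a partition of $M$ into measurable sets $A_1,\dots,A_c$ such that $A_i$ avoids $H_i$ and $\mu(A_1)\geq\gamma$.

\begin{theorem}\label{thm:main}
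Let $(H_1,\dots,H_c;\gamma)$ be finitely feasible on $M_n$.
\begin{enumerate}
\item[(a)] If $H_1\cup\dots\cup H_c$ has rank $k$ and $n>8\kappa+6k$, then it is measurably feasible on $M_n$.
\item[(b)] If $n>8\kappa+64$, then it is measurably feasible on $M_{n-64}$.
\end{enumerate}
\end{theorem}

The main result follows from \eqref{eq:trivial} and the theorem, applied to $(H,\emptyset;\alpha_H(M_n))$ and to $(H,\dots,H;0)$. We also get the answer to Question~\ref{q:steinhaus}.

\begin{corollary}\label{cor:steinhaus}
Let $n\geq73$. In every finite partition of $M_n$, some part realizes all sufficiently small distances. For every $N$ there are $d_0$ and $r$ such that all distances spaced as in \eqref{eq:OV} satisfy
\[
\alpha_{\{d_1,\dots,d_N\}}(M_n)\leq2^{-N}\qquad\text{and}\qquad\chi_{\{d_1,\dots,d_N\}}(M_n)\geq2^N.
\]
If only distances with rational cosines are considered, both statements hold for $n\geq9$.
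\end{corollary}

\begin{proof}
The space $M_n$ contains an isometric copy of $S^{72}$ or $\RP^{72}$, so we may assume that $\K=\R$ and $n=73$. Given a finite partition, let $H_i$ be the set of all distances avoided by the $i$th part. Theorem~\ref{thm:main}(b) gives a measurable partition of $M_9$ whose $i$th part avoids $H_i$. Some part has positive measure, and by Steinhaus' theorem the corresponding $H_i$ does not accumulate at $0$. The second statement follows from $\alpha_H(M_{73})\leq m_H(M_9)$, together with \eqref{eq:OV} and \eqref{eq:trivial}. For rational cosines, use Theorem~\ref{thm:main}(a) on $S^8$ or $\RP^8$ instead.
\end{proof}

To state the arithmetic lemma, split $\K^n=\K^{n-\ell}\oplus\K^\ell$. For $z$ in the open unit ball of $\K^{n-\ell}$ put $\varrho(z)=\sqrt{1-|z|^2}$. The points $(z,\varrho(z)x)$ with $x\in\Sigma_\ell$ form the \defi{slice} of $\Sigma_n$ over $z$. Two points $(z,\varrho(z)x)$ and $(z',\varrho(z')y)$ have inner product $t$ exactly when $\langle x,y\rangle$ equals
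\[
[t;z,z']=\frac{t-\langle z,z'\rangle}{\varrho(z)\varrho(z')}.
\]
In this section, $\equiv$ denotes congruence modulo $\KQ$.

\begin{lemma}\label{lem:arith}
Let $(H_1,\dots,H_c;\gamma)$ be finitely feasible on $M_n$ and let $8\kappa<\ell\leq n$. Let $(z_\iota)$ be a finite nonempty family in the open unit ball of $\K^{n-\ell}$, repetitions allowed, with $|z_\iota|^2\in\Q$ for all $\iota$. Then there are $f^\iota\in\cC_\ell$ such that the average over $\iota$ of $\int f_1^\iota\,d\sigma$ is at least $\gamma$, and
\[
\Lambda_{[t;z_\iota,z_{\iota'}]}(f_i^\iota,f_i^{\iota'})=0\qquad\text{whenever $t\in T(H_i)$ and $t\equiv\langle z_\iota,z_{\iota'}\rangle$.}
\]
\end{lemma}

We postpone the proof of the lemma to Section~\ref{sec:arith} and first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\ell=n-6k$. Choose $\tau_1,\dots,\tau_k\in\R$ that, together with $1$, span over $\Q$ the cosines of all the distances. Let $T_i$ be the set of those $t\in T(H_i)$ that can be written as
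\begin{equation}\label{eq:coords}
t\equiv\tau_1b_1(t)+\dots+\tau_kb_k(t)\qquad\text{with $b_j(t)\in\KQ$.}
\end{equation}
Rational unit scalars are dense among all unit scalars, so $T_i$ is dense in $T(H_i)$. If $k=0$, we apply Lemma~\ref{lem:arith} to the single vector $z=0$ and conclude by Lemma~\ref{lem:lift}. So assume that $k\geq1$.
\smallskip

\noindent\emph{Step 1: the perturbations.}
Consider the $6\times6$ matrices
\[
J=\begin{pmatrix}0&-I\\I&0\end{pmatrix}\qquad\text{and}\qquad P=\begin{pmatrix}A&B\\B&-A\end{pmatrix},
\]
where $A$ and $B$ are skew-Hermitian $3\times3$ matrices over $\KQ$. Both $P$ and $JP$ are skew-Hermitian. Let $G$ be the additive group of $k$-tuples $P=(P_1,\dots,P_k)$ of such matrices. For $z,z'\in(\KQ^6)^k$ define a $\Q$-linear map $L_{z,z'}\colon G\to(\KQ^2)^k$ by
\[
L_{z,z'}(P)=\bigl(\langle z_j,P_jz'_j\rangle,\ \langle z_j,JP_jz'_j\rangle\bigr)_{j=1}^k.
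\]
Call a triple $(z,z',z'')$ \defi{generic} if $(L_{z,z'},L_{z,z''})$ maps $G$ onto $(\KQ^4)^k$. In that case $L_{z,z'}$ is onto and
\begin{equation}\label{eq:kernels}
\ker L_{z,z'}+\ker L_{z,z''}=G.
\end{equation}
If $z_j,z_j',z_j''$ are the first three standard basis vectors for every $j$, then the two maps read off the entries $A_{12},-B_{12},A_{13},-B_{13}$ of each $P_j$, so the triple is generic. Therefore all rational triples outside the zero set of some nonzero real polynomial are generic.

Let $\zeta$ be the image of $\sigma$ under the projection $\Sigma_n\to\K^{6k}$. Its density on the unit ball is proportional to $\varrho^{\kappa\ell-2}$. For $r\geq3$ choose a set $Z_r$ of $r$ rational points in the open unit ball, all of whose triples of distinct points are generic, in such a way that the uniform measure on $Z_r$ tends to $\zeta$ as $r\to\infty$.

Fix $r$ and a finite nonempty set $\Pi\subseteq G$. For a small rational $\delta>0$ choose angles $\phi_j$ with $\delta\cos\phi_j-\tau_j\in\Q$, and let $O_j=(\cos\phi_j)I+(\sin\phi_j)J$. For $z\in Z_r$ and $P\in\Pi$ put
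\[
z^P=(z_j+\delta O_jP_jz_j)_{j=1}^k.
\]
Since $O_j$ is orthogonal and $O_jP_j$ is skew-Hermitian,
\begin{equation}\label{eq:perturbed}
\langle z^P,z'^{P'}\rangle=\langle z,z'\rangle+\delta^2\sum_j\langle P_jz_j,P_j'z_j'\rangle+\delta\sum_j\langle z_j,O_j(P_j'-P_j)z_j'\rangle.
\end{equation}
The first two terms on the right are rational. In particular $|z^P|^2\in\Q$. Moreover, \eqref{eq:coords} and \eqref{eq:perturbed} show that $\langle z^P,z'^{P'}\rangle\equiv t$ whenever $t\in T_i$ and
\begin{equation}\label{eq:affine}
L_{z,z'}(P'-P)=(b_j(t),0)_{j=1}^k.
\end{equation}

Apply Lemma~\ref{lem:arith} to the family $(z^P)$, indexed by $Z_r\times\Pi$. Let $\delta\to0$, so that $z^P\to z$, and pass to a convergent subsequence of the resulting elements of $\cC_\ell$. Condition \eqref{eq:affine} does not involve $\delta$, so by Lemma~\ref{lem:density}(ii) the vanishing relations persist. Now apply Lemma~\ref{lem:stationary} with $\mathcal X=\cC_\ell^{Z_r}$. We obtain random elements $f^{z,P}\in\cC_\ell$, for $z\in Z_r$ and $P\in G$, that are jointly stationary and ergodic in $P$ and satisfy
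\begin{equation}\label{eq:stat-a}
\Lambda_{[t;z,z']}(f_i^{z,P},f_i^{z',P'})=0\qquad\text{whenever $t\in T_i$ and \eqref{eq:affine} holds.}
\end{equation}
If $\bar f^z=\E f^{z,0}\in\cC_\ell$, then the average of $\int\bar f_1^z\,d\sigma$ over $z\in Z_r$ is at least $\gamma$.
\smallskip

\noindent\emph{Step 2: averaging over the perturbations.}
Fix $i$, $t\in T_i$, and $z\in Z_r$. The group $G$ acts unitarily on the Hilbert space of square-integrable random elements of $L^2(\sigma)$, and by ergodicity $\pi_G$ is the expectation. For $z'\in Z_r\setminus\{z\}$ let $g_{z'}$ be the projection of $f_i^{z,0}-\bar f_i^z$ onto the vectors fixed by $\ker L_{z,z'}$. By \eqref{eq:kernels}, these projections have pairwise orthogonal ranges on the vectors of mean zero. Hence
\begin{equation}\label{eq:bessel}
\sum_{z'\neq z}\|g_{z'}\|^2\leq1.
\end{equation}

Given $z'\neq z$, choose $P'$ such that \eqref{eq:affine} holds for $P=0$. Then it holds for all $P\in\ker L_{z,z'}$. Take expectations in \eqref{eq:stat-a} and apply the mean ergodic theorem to this subgroup, to get
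\[
\E\,\Lambda_{[t;z,z']}(\bar f_i^z+g_{z'},f_i^{z',P'})=0.
\]
By Lemma~\ref{lem:density}(i) this gives $\Lambda_{[t;z,z']}(\bar f_i^z,\bar f_i^{z'})\leq C\|g_{z'}\|$. Using \eqref{eq:bessel} and the Cauchy--Schwarz inequality, and bounding the terms with $z'=z$ by $C$, we find that
\begin{equation}\label{eq:small}
\frac1{r^2}\sum_{z,z'\in Z_r}\Lambda_{[t;z,z']}(\bar f_i^z,\bar f_i^{z'})\leq\frac{2C}{\sqrt r}.
\end{equation}

\noindent\emph{Step 3: assembling the slices.}
Consider the uniform measures on the sets $\{\,(z,\bar f^z):z\in Z_r\,\}$, which lie in the product of the closed unit ball with $\cC_\ell$. Let $\Theta$ be a weak limit point as $r\to\infty$. The first marginal of $\Theta$ is $\zeta$, which gives no mass to the boundary of the ball. Away from this boundary, the bounded function $\Lambda_{[t;z,z']}(g_i,g_i')$ of $(z,g)$ and $(z',g')$ is continuous. So by \eqref{eq:small} its integral with respect to $\Theta\otimes\Theta$ is zero, for every $i$ and every $t\in T_i$.

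Let $f^z\in\cC_\ell$ be the conditional mean of $g$ given $z$ under $\Theta$. By bilinearity and nonnegativity, $\Lambda_{[t;z,z']}(f_i^z,f_i^{z'})=0$ for almost all $(z,z')$. Define $f\in\cC_n$ by $f(z,\varrho(z)x)=f^z(x)$. Then $\int f_1\,d\sigma\geq\gamma$, and
\[
\Lambda_t(f_i,f_i)=\iint\bigl(\varrho(z)\varrho(z')\bigr)^{-\kappa}\Lambda_{[t;z,z']}(f_i^z,f_i^{z'})\,d\zeta(z)d\zeta(z').
\]
Indeed, as functions of $t\in\K$ the two sides are densities of the same measure, and the right side is continuous because $\varrho^{-\kappa}$ is $\zeta$-integrable. Thus $\Lambda_t(f_i,f_i)=0$ for all $t\in T_i$, and Lemma~\ref{lem:lift} completes the proof.
\end{proof}

The proof just given spends six coordinates on each irrational number. In part~(b) we need only slices near $z=0$. This lets us handle any number of irrational numbers in the same coordinates, by multiplying orthogonal matrices.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
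Let $\ell=n-64$. The elements of $T(H_i)$ with rational imaginary part are dense in $T(H_i)$. Consider finitely many pairs $(i_1,t_1),\dots,(i_N,t_N)$, where $t_j$ is such an element of $T(H_{i_j})$. By Lemma~\ref{lem:lift} and the compactness of $\cC_\ell$, it suffices to find $f\in\cC_\ell$ with
\begin{equation}\label{eq:goal-b}
\int f_1\,d\sigma\geq\gamma\qquad\text{and}\qquad\Lambda_{t_j}(f_{i_j},f_{i_j})=0\quad\text{for $j=1,\dots,N$.}
\end{equation}

For $p\in\Q^3$ let $\Delta(p)=p_1^2+p_2^2-p_3^2$. Let $G=(\Q^3)^N$, and say that $P,P'\in G$ are \defi{$j$-adjacent} if they differ only in their $j$th components and $\Delta(P_j-P_j')=1$.
\smallskip

\noindent\emph{Step 1: the perturbations.}
The vectors
\[
u(p)=\bigl(p_1,p_2,\tfrac12(1-\Delta(p))\bigr)\qquad\text{and}\qquad v(p)=\bigl(p_3,\tfrac12(1+\Delta(p))\bigr)
\]
satisfy $u(p)\cdot u(p')-v(p)\cdot v(p')=-\Delta(p-p')/2$. In particular $|u(p)|=|v(p)|$.

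Fix a finite nonempty $\Pi\subseteq G$ and let $p$ range over the components of its elements. Choose a positive integer $b$ and an odd integer $R$ such that $bv(p)\in2\Z^2$ and $R>b|v(p)|$ for all these $p$. The positive integer $R^2-b^2|v(p)|^2$ is congruent to $1$ modulo $4$. By the three-square theorem it equals $|y(p)|^2$ for some $y(p)\in\Z^3$. For $0<s<1$, the vector
\[
g_s(p)=R^{-1}\bigl(b\sqrt s\,u(p),\ b\sqrt{1-s}\,v(p),\ y(p)\bigr)\in\R^8
\]
has length $1$, and
\begin{equation}\label{eq:gs}
g_s(p)\cdot g_s(p')\equiv-\frac{b^2s}{2R^2}\,\Delta(p-p').
\end{equation}
Given a rational $\delta\in(0,1)$, choose $s_j\in(0,1)$ with $-\delta^2b^2s_j/(2R^2)\equiv t_j$.

Identify $\R^{64}\subseteq\K^{64}$ with the real $8\times8$ matrices, under the inner product $\frac18\operatorname{tr}(A^{\mathsf T}B)$. For $g\in\R^8$ let $O(g)$ be the matrix of left multiplication by $g$ in the octonions. Then $O(g)^{\mathsf T}O(g)=|g|^2I$, so $g\mapsto O(g)$ is a linear isometry that maps unit vectors to orthogonal matrices. For $P\in\Pi$ put
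\[
z_P=\delta\,O(g_{s_1}(P_1))\cdots O(g_{s_N}(P_N)).
\]
The inner product is invariant under multiplication by orthogonal matrices on either side. So $|z_P|^2=\delta^2$, and if $P$ and $P'$ are $j$-adjacent then \eqref{eq:gs} gives
\[
\langle z_P,z_{P'}\rangle=\delta^2g_{s_j}(P_j)\cdot g_{s_j}(P_j')\equiv t_j.
\]

As in part~(a), we apply Lemma~\ref{lem:arith}, let $\delta\to0$, and apply Lemma~\ref{lem:stationary}. This yields a stationary random family $(f^P)_{P\in G}$ in $\cC_\ell$ with $\E\int f_1^0\,d\sigma\geq\gamma$ and
\begin{equation}\label{eq:stat-b}
\Lambda_{t_j}(f_{i_j}^P,f_{i_j}^{P'})=0\qquad\text{whenever $P$ and $P'$ are $j$-adjacent.}
\end{equation}

\noindent\emph{Step 2: recurrence.}
Let $\Q^3$ act on a probability space by measure-preserving maps $S_p$, and let $A$ be an event of positive probability. We claim that $A\cap S_pA$ has positive probability for some $p$ with $\Delta(p)=1$. (Compare Davies~\cite{Spacetime}, who proved that unit-distance graphs of Lorentzian forms have infinite chromatic number.)

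For each rational point $a=(a_1,a_2)$ of the unit circle, the surface $\Delta=1$ contains the line $(a_1,a_2,0)+K_a$, where $K_a=\Q\,(-a_2,a_1,1)$. Any three of the subgroups $K_a$ generate $\Q^3$. So, writing $\pi=\pi_{\Q^3}$, the operators $\pi_{K_a}-\pi$ are commuting projections, and the product of any three of them is zero. It follows that $\sum_a\|(\pi_{K_a}-\pi)1_A\|^2\leq2$. Hence, as $a$ runs through a sequence of distinct points,
\[
\E\bigl[1_A\cdot S_{(a_1,a_2,0)}\pi_{K_a}1_A\bigr]\longrightarrow\|\pi1_A\|^2\geq(\E1_A)^2>0.
\]
The claim now follows from the mean ergodic theorem for $K_a$.

Finally, choose $f$ in the support of the law of $f^0$ with $\int f_1\,d\sigma\geq\gamma$. Let $W$ be a neighborhood of $f$, and apply the claim to the $j$th factor of $G$ and the event $f^0\in W$. It gives a $P$ that is $j$-adjacent to $0$ and such that $f^0,f^P\in W$ with positive probability. As $W$ is arbitrary, \eqref{eq:stat-b} and Lemma~\ref{lem:density}(ii) give \eqref{eq:goal-b}.
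\end{proof}

\section{A proof of the arithmetic lemma}\label{sec:arith}

We now prove Lemma~\ref{lem:arith}. As in Magyar's work on distances in dense sets of integer points~\cite{Magyar}, we use the circle method with highly divisible radii; see~\cite{Davenport} for background. Here, however, the vertices themselves lie on a sphere. A sequence of colorings of such vertices has a limit that depends on a point of the real sphere and on a profinite variable, which records congruences. We show that the limit has no forbidden edges, and then remove the profinite variable by a recurrence argument.

Let $D=\kappa\ell$ and identify $\K^\ell$ with $\R^D$, so that $\langle x,y\rangle\in\Z^\kappa$ for $x,y\in\Z^D$. Constants implied by $\ll$ may depend on $D$ and on fixed test functions. For $\theta\in\R/\Z$ let $\|\theta\|$ be the distance to $0$, and for $X\geq1$ put
\[
h_X(\theta)=\min_{q\geq1}\bigl(q+X^2\|q\theta\|\bigr).
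\]
By Dirichlet's approximation theorem, $1\leq h_X\leq2X$. The set where $h_X\leq B$ has measure at most $2B^2/X^2$. Summing dyadically, we get
\begin{equation}\label{eq:tail}
X^2\int_{h_X\geq B}h_X(\theta)^{-s}\,d\theta\ll_sB^{2-s}\qquad\text{for $s>2$ and $B\geq1$.}
\end{equation}
Write $q(\rho)$ for the order of $\rho\in\Q/\Z$. For fixed $B$ and large $X$, the set where $h_X\leq B$ is the disjoint union of the \defi{major arcs}
\begin{equation}\label{eq:major}
\{\,\rho+\beta/X^2:q(\rho)(1+|\beta|)\leq B\,\},
\end{equation}
and on these arcs $h_X(\rho+\beta/X^2)=q(\rho)(1+|\beta|)$.

\subsection{Bilinear sums over spheres}

The first claim collects standard estimates.

\begin{claim}\label{cl:weyl}
Let $X\geq1$ and $\theta\in\R/\Z$.
\begin{enumerate}
\item[(i)] The matrix $(e(\theta xy))$, indexed by the integers $|x|,|y|\leq2X$, has operator norm $\ll Xh_X(\theta)^{-1/2}$.
\item[(ii)] If $\psi\in C_c^\infty(\R)$, then $\sum_{x\in\Z}\psi(x/X)e(\theta x^2+\theta'x)\ll Xh_X(\theta)^{-1/2}$, uniformly in $\theta'\in\R$.
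\item[(iii)] Every sphere in $\R^D$ contains $\ll X^{D-2}$ points of $\Z^D\cap[-X,X]^D$.
\end{enumerate}
\end{claim}

\begin{proof}
We first show that, for fixed $C\geq1$,
\begin{equation}\label{eq:basic}
\sum_{|u|\leq CX}(1+X\|\theta u\|)^{-2}\ll X/h_X(\theta).
\end{equation}
Choose a reduced fraction $a/q$ with $q\leq2CX$ and $|q\theta-a|\leq1/(2CX)$. If $q\nmid u$, then $\|\theta u\|\geq\|au/q\|/2$, so these terms contribute $\ll(X/q)(q/X)^2\ll1$. If $u=qv$, then $\|\theta u\|=|v|\,\|q\theta\|$. These terms contribute
\[
\ll\min\bigl\{X/q,\ 1+(X\|q\theta\|)^{-1}\bigr\}\ll1+X/h_X(\theta).
\]
Since $h_X\leq2X$, this proves \eqref{eq:basic}.

By Poisson summation, a sum of $e(\theta ux)$ over $x$, with a smooth weight at scale $X$, is $\ll X(1+X\|\theta u\|)^{-2}$. For (i), majorize the range of $x$ by such a weight, expand $\sum_x|\sum_yG(y)e(\theta xy)|^2$, and apply Schur's test with \eqref{eq:basic}. For (ii), take the squared modulus of the sum and group the terms according to the difference $u$ of the two variables. The result is $\ll X\sum_{|u|\leq CX}(1+X\|2\theta u\|)^{-2}$, to which \eqref{eq:basic} applies with $2C$ in place of $C$.

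For (iii), let the sphere be $|x-x_0|^2=a$, and take $\psi\geq0$ equal to $1$ on $[-1,1]$. The function $s\mapsto\int_{-1}^1(1-|\theta|)e(\theta s)\,d\theta$ is nonnegative and equals $1$ at $0$. So the number of points is at most
\[
\int_{-1}^1\Bigl|\sum_{x\in\Z^D}\prod_i\psi(x_i/X)\,e(\theta|x-x_0|^2)\Bigr|\,d\theta\ll X^D\int_{\R/\Z}h_X^{-D/2}\ll X^{D-2},
\]
by (ii) and \eqref{eq:tail}.
\end{proof}

The integer points on a sphere make up a proportion of about $X^{-2}$ of the surrounding cube. The next estimate recovers this factor, and it is where the hypothesis $\ell>8\kappa$ comes from.

\begin{claim}\label{cl:bilinear}
Let $V$ and $V'$ be the sets of integer points on two spheres in $\R^D$ with center $0$ and radii at most $X$. For $\theta\in(\R/\Z)^\kappa$ put $h=\prod_sh_X(\theta_s)$. Then the matrix $(e(\theta\cdot\langle x,y\rangle))_{x\in V,\,y\in V'}$ has operator norm $\ll X^{D-2}h^{-17/8}$.
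\end{claim}

\begin{proof}
Let $\mathcal B=\Z^D\cap[-2X,2X]^D$. For $W,W'\subseteq\mathcal B$ let $T_{W,W'}$ be the matrix with these entries, rows in $W$, and columns in $W'$.

Fix $s$. Freeze all real coordinates of $x$ except the real parts $x_{i,1}$ of its $\ell$ entries, and all those of $y$ except the $s$th components $y_{i,s}$. The phase becomes $\theta_s\sum_ix_{i,1}y_{i,s}$, plus a function of $x$, plus a function of $y$. So $T_{\mathcal B,\mathcal B}$ has $O(X^{D-\ell})$ rows and columns of blocks, and each block is, up to unitary diagonal factors, the $\ell$th tensor power of the matrix in Claim~\ref{cl:weyl}(i). Choosing the best $s$, we get
\begin{equation}\label{eq:cube}
\|T_{\mathcal B,\mathcal B}\|\ll X^D\min_sh_X(\theta_s)^{-\ell/2}\leq X^Dh^{-\ell/(2\kappa)}\leq X^Dh^{-33/8}.
\end{equation}
If $h\geq X$, this proves the claim. So assume that $Y=X/h>1$.

Let $q_s$ attain the minimum that defines $h_X(\theta_s)$, and let $q=\prod q_s$. Then $q\leq h$, and $q\theta$ is represented by a vector $\beta\in\R^\kappa$ with $|\beta|_\infty\leq h/X^2$. Let $x\in V$ and $v\in\Z^D\cap[-Y,Y]^D$. Then $x+qv\in\mathcal B$, and
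\[
e(\theta\cdot\langle x,y\rangle)=e(\theta\cdot\langle x+qv,y\rangle)\,e(-\beta\cdot\langle v,y\rangle).
\]
The last factor has the form $e(b_v\cdot y/X)$ with $|b_v|\ll X|\beta|Y\ll1$. Expand it as a power series in $y/X$. For any $W\subseteq\mathcal B$ and any function $G$ on $W$ we obtain
\[
|T_{V,W}G(x)|\leq\sum_{\mathbf k}\frac{C^{|\mathbf k|}}{\mathbf k!}\,|T_{\mathcal B,W}G_{\mathbf k}(x+qv)|,
\]
where $\mathbf k$ runs over multi-indices and $G_{\mathbf k}(y)=(y/X)^{\mathbf k}G(y)$. Note that $\|G_{\mathbf k}\|_2\leq2^{|\mathbf k|}\|G\|_2$.

Now take the $\ell^2$-norm over all pairs $(x,v)$. There are $\gg Y^D$ values of $v$. A point $x'\in\mathcal B$ equals $x+qv$ for only $O(Y^{D-2})$ pairs, by Claim~\ref{cl:weyl}(iii), because the condition $x'-qv\in V$ confines $v$ to a sphere. Therefore $\|T_{V,W}\|\ll Y^{-1}\|T_{\mathcal B,W}\|$. The same argument applies to the columns, so $\|T_{V,V'}\|\ll Y^{-2}\|T_{\mathcal B,\mathcal B}\|$. Together with \eqref{eq:cube}, this proves the claim.
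\end{proof}

\subsection{The limit measures}

Let $\Omega=\Zh^D$, where $\Zh$ is the profinite completion of $\Z$, and write $d\xi$ for its Haar probability measure. Call $(\xi,\eta)\in\Omega^2$ \defi{isotropic modulo $Q$} if $|\xi|^2$, $|\eta|^2$, and the $\kappa$ components of $\langle\xi,\eta\rangle$ are all divisible by $Q$. Consider the measures
\[
d\nu_Q=Q\cdot1[\,Q\text{ divides }|\xi|^2\,]\,d\xi,\qquad
d\lambda_Q=Q^{\kappa+2}\cdot1[\,(\xi,\eta)\text{ isotropic modulo }Q\,]\,d\xi\,d\eta.
\]

\begin{claim}\label{cl:profinite}
As $Q\to\infty$ through the factorials, $\nu_Q$ and $\lambda_Q$ converge weakly to finite nonzero measures $\nu$ and $\lambda$. For locally constant functions $\phi$ and $\psi$,
\begin{equation}\label{eq:lambda-nu}
\int\phi(\xi)\psi(\eta)\,d\lambda=\sum_{\rho\in(\Q/\Z)^\kappa}\iint\phi(\xi)\psi(\eta)e(\rho\cdot\langle\xi,\eta\rangle)\,d\nu(\xi)d\nu(\eta).
\end{equation}
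The measure $\lambda$ is invariant under $(\xi,\eta)\mapsto(\xi+\eta,\eta)$. For every integer $b\geq1$, its image under $(\xi,\eta)\mapsto(\xi,\xi+b\eta)$ is at most $b^D\lambda$.
\end{claim}

\begin{proof}
The density of $\lambda_Q$ is the sum of $e(\rho'|\xi|^2+\rho''|\eta|^2+\rho\cdot\langle\xi,\eta\rangle)$ over all $(\rho',\rho'',\rho)\in(\Q/\Z)^{\kappa+2}$ of order dividing $Q$. Integrate a term of order $q$ against a character of $\Omega^2$. The result is a product of $\ell$ Gauss sums, one for each coordinate of $\K^\ell$. The squared modulus of each Gauss sum is at most $1/q'$, where $q'$ is the index of the radical of the associated bilinear form. This form is annihilated by $q'$, and its coefficients include $2\rho'$, $2\rho''$, and the components of $\rho$. So $q'\geq q/2$, and the integral has modulus at most $(q/2)^{-\ell/2}$.

There are at most $q^{\kappa+2}$ terms of order $q$, and $\ell/2>4\kappa\geq\kappa+3$. So the sum of these integrals over all $(\rho',\rho'',\rho)$ converges absolutely. This gives the convergence of $\lambda_Q$, and the same argument applies to $\nu_Q$. Summing first over $\rho'$ and $\rho''$ gives \eqref{eq:lambda-nu}.

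The total mass of $\lambda$ is the singular series of the system $|\xi|^2=|\eta|^2=0$, $\langle\xi,\eta\rangle=0$. Being absolutely convergent, it is positive if the system has a nonsingular zero over every $\Q_p$, by its Euler product and Hensel's lemma. Every quadratic form in five variables over $\Q_p$ is isotropic, so the sum of $\ell\geq9$ squares vanishes on a plane in $\Q_p^\ell$. Take a basis $\xi,\eta$ of this plane, viewed as vectors with zero imaginary parts. This zero is nonsingular: varying the real parts changes $|\xi|^2$, $|\eta|^2$, and the real part of $\langle\xi,\eta\rangle$ independently, and varying the imaginary parts of $\eta$ changes the other components of $\langle\xi,\eta\rangle$ independently. So $\lambda\neq0$, and $\nu\neq0$ by \eqref{eq:lambda-nu}.

Both maps in the statement send isotropic pairs to isotropic pairs. The first is an automorphism of $\Omega^2$ whose inverse has the same property. The second pushes Haar measure to the Haar probability measure of a subgroup of index $b^D$. The last two assertions follow for each $\lambda_Q$, and hence for $\lambda$.
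\end{proof}

From now on $X$ tends to infinity through the factorials. For rational $a\in(0,1]$ let
\[
V_{a,X}=\{\,x\in\Z^D:|x|^2=aX^2\,\}.
\]
We embed this set in $\Sigma_\ell\times\Omega$ by $x\mapsto(x/|x|,x)$. Let $c_a>0$ be the density at $a$ of the image of Lebesgue measure on $\R^D$ under $x\mapsto|x|^2$. Let $\mu_{a,X}$ be $c_a^{-1}X^{2-D}$ times the counting measure on $V_{a,X}$. The following is the classical equidistribution of integer points on spheres, in the form that we need.

\begin{claim}\label{cl:equi}
The measures $\mu_{a,X}$ converge weakly to $\sigma\otimes\nu$.
\end{claim}

\begin{proof}
Let $\psi$ be a product of functions in $C_c^\infty(\R)$ of the $D$ coordinates, and let $\phi$ be a character of $\Omega$. It suffices to compute the limit of $X^{2-D}\sum_{x\in V_{a,X}}\psi(x/X)\phi(x)$, which equals
\[
X^{2-D}\int_{\R/\Z}\sum_{x\in\Z^D}\psi(x/X)\phi(x)e\bigl(\theta(|x|^2-aX^2)\bigr)\,d\theta.
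\]
By Claim~\ref{cl:weyl}(ii) and \eqref{eq:tail}, the range $h_X(\theta)>B$ contributes $O(B^{2-D/2})$. On the arcs \eqref{eq:major} we have $e(\rho aX^2)=1$ for large $X$. Splitting $x$ into residue classes turns the sum into Riemann sums. Letting first $X$ and then $B$ tend to infinity, we obtain
\[
\Bigl(\sum_{\rho\in\Q/\Z}\int_\Omega\phi(\xi)e(\rho|\xi|^2)\,d\xi\Bigr)\Bigl(\int_\R\int_{\R^D}\psi(x)e\bigl(\beta(|x|^2-a)\bigr)\,dx\,d\beta\Bigr).
\]
The first factor is $\int\phi\,d\nu$. By Fourier inversion, the second is $c_a\int\psi(\sqrt a\,x)\,d\sigma(x)$.
\end{proof}

\subsection{Removing the profinite variable}

For a function $f$ on $\Sigma_\ell\times\Omega$ write $f_\xi=f(\cdot,\xi)$.

\begin{claim}\label{cl:limit}
There is a Borel set $\Omega_0\subseteq\Omega$ with $\nu(\Omega_0)>0$ that has the following property. Let $a,a'\in\Q\cap(0,1]$ and $w\in\KQ$. Let $I_X\subseteq V_{a,X}$ and $I_X'\subseteq V_{a',X}$ be such that $\langle x,y\rangle\neq wX^2$ for all $x\in I_X$ and $y\in I_X'$. Suppose that, along a subsequence, the restrictions of $\mu_{a,X}$ to $I_X$ and of $\mu_{a',X}$ to $I_X'$ converge weakly to measures with densities $f$ and $g$ with respect to $\sigma\otimes\nu$. Then
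\[
\Lambda_{w/\sqrt{aa'}}(f_\xi,g_\xi)=0\qquad\text{for $\nu$-almost every $\xi\in\Omega_0$.}
\]
\end{claim}

\begin{proof}
We begin with an identity valid for all bounded measurable functions $f$ and $g$ on $\Sigma_\ell\times\Omega$. For $\rho\in(\Q/\Z)^\kappa$ and $\beta\in\R^\kappa$ let
\[
K_{\rho,\beta}(f,g)=\iint f(x,\xi)g(y,\eta)\,e\bigl(\beta\cdot\langle x,y\rangle+\rho\cdot\langle\xi,\eta\rangle\bigr),
\]
where both integrals are with respect to $\sigma\otimes\nu$. Apply Claim~\ref{cl:bilinear} with $V=V'=V_{1,X}$ and $\theta=\rho+\beta/X^2$, and let $X\to\infty$. By Claim~\ref{cl:equi} we get
\[
|K_{\rho,\beta}(f,g)|\ll\|f\|_2\|g\|_2\prod_s\bigl(q(\rho_s)(1+|\beta_s|)\bigr)^{-17/8},
\]
first for continuous functions and then by approximation in general. At most $q$ elements of $\Q/\Z$ have order $q$. So, for $t\in\K$, the expression
\[
\cE_t(f,g)=\sum_\rho\int_{\R^\kappa}K_{\rho,\beta}(f,g)e(-\beta\cdot t)\,d\beta
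\]
converges absolutely and is $O(\|f\|_2\|g\|_2)$.

Taking $\beta=0$ shows likewise that \eqref{eq:lambda-nu} is $O(\|\phi\|_{L^2(\nu)}\|\psi\|_{L^2(\nu)})$. So each marginal of $\lambda$ gives mass $O(\nu(A)^{1/2})$ to a clopen set $A$, and by regularity to every Borel set $A$. Thus the marginals are absolutely continuous with respect to $\nu$. Let $\Omega_0$ be the set on which the density of the first marginal is positive.

The identity we need is
\begin{equation}\label{eq:E}
\cE_t(f,g)=\int\Lambda_t(f_\xi,g_\eta)\,d\lambda(\xi,\eta).
\end{equation}
If $f$ and $g$ depend on the profinite variable only modulo some $Q$, it follows from \eqref{eq:Lambda} and \eqref{eq:lambda-nu}. In general, approximate $f$ and $g$ in $L^2(\sigma\otimes\nu)$ by uniformly bounded functions of this kind. The left side converges. So does the right side, by Lemma~\ref{lem:density}(i) and the absolute continuity of the marginals.

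Now let $f$ and $g$ be as in the statement, so that $0\leq f,g\leq1$, and put $t=w/\sqrt{aa'}$. By hypothesis,
\[
X^{2\kappa}\int_{(\R/\Z)^\kappa}\frac{X^{4-2D}}{c_ac_{a'}}\sum_{x\in I_X}\sum_{y\in I_X'}e\bigl(\theta\cdot(\langle x,y\rangle-wX^2)\bigr)\,d\theta=0.
\]
By Claim~\ref{cl:bilinear}, the integrand is $O_{a,a'}\bigl(\prod_sh_X(\theta_s)^{-17/8}\bigr)$. So, by \eqref{eq:tail}, the region where some $h_X(\theta_s)$ exceeds $B$ contributes $O_{a,a'}(B^{-1/8})$. Elsewhere we substitute $\theta=\rho+\beta/X^2$ as in \eqref{eq:major}. Since $e(\rho\cdot wX^2)=1$ for large $X$, the integrand converges boundedly to $K_{\rho,\sqrt{aa'}\beta}(f,g)e(-\beta\cdot w)$. Letting first $X$ and then $B$ tend to infinity gives $\cE_t(f,g)=0$. By \eqref{eq:E} and nonnegativity,
\[
\Lambda_t(f_\xi,g_\eta)=0\qquad\text{for $\lambda$-almost all $(\xi,\eta)$.}
\]

It remains to replace $\eta$ by $\xi$. By the last assertion of Claim~\ref{cl:profinite}, for $\lambda$-almost all $(\xi,\eta)$ we have $\Lambda_t(f_\xi,g_{\xi+b\eta})=0$ for every integer $b\geq1$. The shear $(\xi,\eta)\mapsto(\xi+\eta,\eta)$ preserves the finite measure $\lambda$, and $\cF_\ell$ has a countable base. By Poincar\'e's recurrence theorem, $g_\xi$ is therefore a limit point in $\cF_\ell$ of the sequence $(g_{\xi+b\eta})_{b\geq1}$, for $\lambda$-almost all $(\xi,\eta)$. Lemma~\ref{lem:density}(ii) now gives $\Lambda_t(f_\xi,g_\xi)=0$ for $\lambda$-almost all $(\xi,\eta)$, that is, for $\nu$-almost every $\xi\in\Omega_0$.
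\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:arith}]
Let $\varepsilon>0$. By approximating $1_{\Omega_0}/\nu(\Omega_0)$ in $L^1(\nu)$, choose a locally constant function $\omega\geq0$ on $\Omega$ with $\int\omega\,d\nu=1$ and $\int_{\Omega_0}\omega\,d\nu\geq1-\varepsilon$.

Let $a_\iota=1-|z_\iota|^2$. For large $X$ consider the finitely many points
\[
(z_\iota,x/X)\in\Sigma_n,\qquad x\in V_{a_\iota,X}.
\]
Choose $\iota$ uniformly at random, and then $x\in V_{a_\iota,X}$ with probability proportional to $\omega(x)$. This defines a probability measure on the image of these points in $M_n$, to which we apply finite feasibility. Pulling the partition back, we get partitions of each $V_{a_\iota,X}$ into sets $I^\iota_{1,X},\dots,I^\iota_{c,X}$.

Pass to a subsequence along which the restrictions of $\mu_{a_\iota,X}$ to all these sets converge weakly. By Claim~\ref{cl:equi}, the limits have densities $f_i^\iota\geq0$ with respect to $\sigma\otimes\nu$, and $\sum_if_i^\iota=1$. Let $\Phi(\xi)\in[0,1]$ be the average over $\iota$ of $\int f_1^\iota(x,\xi)\,d\sigma(x)$. The first part had weight at least $\gamma$, so $\int\Phi\omega\,d\nu\geq\gamma$. Hence $\Phi\geq\gamma-\varepsilon$ on a subset of $\Omega_0$ of positive measure.

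Suppose that $t\in T(H_i)$ and that $w=t-\langle z_\iota,z_{\iota'}\rangle$ lies in $\KQ$. The $i$th part avoids $H_i$, so there are no $x\in I^\iota_{i,X}$ and $y\in I^{\iota'}_{i,X}$ with $\langle x,y\rangle=wX^2$. By Claim~\ref{cl:limit},
\[
\Lambda_{[t;z_\iota,z_{\iota'}]}\bigl(f_i^\iota(\cdot,\xi),f_i^{\iota'}(\cdot,\xi)\bigr)=0
\]
for almost every $\xi\in\Omega_0$. There are only countably many such conditions, so some $\xi$ satisfies all of them and has $\Phi(\xi)\geq\gamma-\varepsilon$. The functions $f_i^\iota(\cdot,\xi)$ prove the lemma with $\gamma-\varepsilon$ in place of $\gamma$. To finish, let $\varepsilon\to0$ and use the compactness of $\cC_\ell$ and Lemma~\ref{lem:density}(ii).
\end{proof}

\section{Some questions}\label{sec:questions}

\begin{enumerate}
\item What happens in small dimensions, in particular on $S^2$, and on the octonionic plane? When $H$ has rank zero our proof uses only rational points of the sphere. These do not suffice on $S^2$: for $H=\{\pi/2\}$ they can be colored with three colors, while the whole sphere needs four (Godsil and Zaks~\cite{GZ}).

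\item Is there an $n$ such that $\chi_H(M_n)=\chim_H(M_n)$ for every set of distances $H$? Theorem~\ref{thm:main} leaves a gap only when the rank of $H$ is large compared with $n$.

\item How large must a finite set be for its weighted independence ratio to be within $\varepsilon$ of $m_H(M_n)$? Our compactness arguments give no bound. In particular, how many points are needed to force $2^N$ colors with $N$ distances in a fixed dimension?
\end{enumerate}

\end{document}
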